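# Temperature dependent oscillations in the XXZ chain: proofs for weak anisotropy and for large spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fabricius, Klümper and McCoy found numerically that the longitudinal correlation of the attractive spin 1/2 XXZ chain oscillates with an incommensurate period in a window of temperatures. We prove that such a window exists in two cases. For every spin, including 1/2, and small $|\Delta|$, its ends are at $|\Delta|T\approx0.181$ and $0.268$, with limiting constants that do not depend on the spin. It is preceded by a staggered regime, so the proposed onset by a collision of eigenvalues does not hold for all $\Delta$. For every $-1<\Delta<0$ and large spin $S$, the onset is by collision, and the window runs asymptotically from $T_L=S(1+\Delta)/(\pi\sqrt{-\Delta})$ to $T_U=(2-\Delta)T_L$.

## I. Introduction

Fabricius, Klümper and McCoy [1] investigated the thermal correlation

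$$C(n)=\langle S^z_0S^z_n\rangle_T \tag{1}$$

of the infinite chain

$$H=2\sum_j\left(S^x_jS^x_{j+1}+S^y_jS^y_{j+1}+\Delta S^z_jS^z_{j+1}\right),\qquad -1<\Delta<0, \tag{2}$$

for spin $S=1/2$, where their correlation function is $4C(n)$. We allow any spin and set $k_B=1$.

A change in the sign of $C(n)$ with temperature was seen in [2]. An approximate crossover temperature, growing like $1/|\Delta|$, was derived in [3]. In [1] the quantum transfer matrix was diagonalized for Trotter numbers up to 16, with data shown for $\Delta=-1/2$. The two leading eigenvalues that contribute to $C(n)$ collide at a temperature $T_L$ and become complex. A positive eigenvalue overtakes them at $T_U$. This scenario was asserted for all $-1<\Delta<0$.

Later work treated a related crossover in a magnetic field numerically [4] and computed $C(n)$ at short distances [5]. Rigorous results on the quantum transfer matrix are available at high temperature for fixed $\Delta$ [6] and at low temperature [7]. We know of no earlier proof that the oscillatory window exists for any $\Delta$.

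We distinguish four types of behavior as $n\to\infty$. In each, $A$, $\xi$ and $c$ are positive and may depend on $S,\Delta,T$:

$$e^{n/\xi}C(n)=O(e^{-cn})+\begin{cases}-A&\text{negative},\\ (-1)^nA&\text{staggered},\\ A\cos(Qn+\varphi),\ \ 0<Q<\pi/2\quad&\text{oscillatory},\\ A&\text{positive}.\end{cases}$$

**Theorem 1 (weak anisotropy).** There are constants $0<\tau_A<\tau_K<\tau_L<\tau_U$, independent of $S$, with the following property. Fix $S$ and $0<\tau_0<\tau_A$. For all sufficiently small $|\Delta|$ there are temperatures

$$T_X=\tau_X/|\Delta|+O(|\Delta|),\qquad X=A,K,L,U,$$

such that, as $T$ increases:

1. The correlation is negative for $\tau_0/|\Delta|\le T<T_A$.
2. It is staggered for $T_A<T<T_L$. The pair of eigenvalues that will produce the oscillations collides at $T_K$, where it is not the leading pair.
3. It is oscillatory for $T_L<T<T_U$. Here $Q$ is analytic, strictly increasing in $T$, and bounded away from zero.
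4. It is positive for all $T>T_U$.

The constants are defined by explicit equations in Secs. IV–VI and listed in Table I.

**Theorem 2 (large spin).** Fix $-1<\Delta<0$ and put

$$t_L=\frac{1+\Delta}{\pi\sqrt{-\Delta}},\qquad t_U=(2-\Delta)\,t_L .$$

Let $I\subset(0,\infty)$ be a compact interval containing neither $t_L$ nor $t_U$. For all sufficiently large $S$ and $t=T/S\in I$, the correlation is negative if $t<t_L$, oscillatory if $t_L<t<t_U$, and positive if $t>t_U$. In the oscillatory case $Q$ is analytic in $T$ and

$$\cos Q=\frac{\sqrt{\pi^2t^2+8(1-\Delta)}-\pi t}{4\sqrt{-\Delta}}+o(1). \tag{3}$$

There is also a temperature $T_L=(t_L+o(1))S$ at which the leading eigenvalues collide and $C(n)\sim-An\,e^{-n/\xi}$.

**Theorem 3 (high temperature).** For every $S$ and every $-1<\Delta<0$, the correlation is positive at sufficiently high $T$. For each fixed momentum $k\ne0$, the quantum transfer matrix has a nonreal pair of eigenvalues with

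$$\frac{\lambda}{\lambda_0}=\pm\frac{2iS(S+1)\sqrt{-\Delta}}{3\pi|k|}\,T^{-3/2}(1+o(1)),\qquad T\to\infty,$$

where $\lambda_0$ is its largest eigenvalue.

In the oscillatory regime $C(n)$ changes sign infinitely often. Since $Q$ is analytic and not constant, $Q/\pi$ is irrational at all but countably many temperatures.

The proofs do not use integrability. The quantum transfer matrix goes back to Suzuki [8]. We use a continuous time form of it, which appears as a numerical tool in [9] and rests on an expansion of the kind used in [10]. The limiting equations in Sec. III have the form of a random phase approximation, and those in Sec. VII are the equations of linear spin waves [11]. The main task is to show that they determine the true asymptotics, with no other eigenvalue intervening.

## II. The quantum transfer matrix at infinite Trotter number

Put $d=-\Delta$, $J=2/T$, $R=S(S+1)$ and $\kappa=R/3$. Rotating every second spin by $\pi$ about the $z$ axis leaves $C(n)$ unchanged and turns $-H/T$ into

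$$X=J\sum_jY_j,\qquad Y_j=S^x_jS^x_{j+1}+S^y_jS^y_{j+1}+d\,S^z_jS^z_{j+1}.$$

We place $X$ on a ring of $L\ge2$ sites. In the last bond we rotate one of the two spins by an angle $\theta$ about the $z$ axis. The average over $\theta\in[-\pi,\pi]$ is written $[\,\cdot\,]_\theta$, and $\operatorname{tr}$ denotes the normalized trace.

A *word* $\gamma$ is a finite set of marks $(t,a)$, with distinct times $t\in\mathbb R/\mathbb Z$ and labels $a\in\{x,y,z\}$. The space $\Gamma$ of words carries Lebesgue measure on the ordered times and counting measure on the labels. The empty word has mass one, and its indicator is called $\Omega$. Define

$$M(\gamma,\gamma')=\operatorname{tr}\prod_{(t,a)\in\gamma\cup\gamma'}S^a,\qquad W(\gamma)=J^{n_x+n_y}(Jd)^{n_z}.$$

Here times in $[0,1)$ increase from left to right, and $n_a$ counts the labels $a$ in $\gamma$. Let $Z$ be the kernel $M$ with an additional $S^z$ at time $0$.

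Words of length $m$ have total measure $3^m/m!$, and $|M|\le S^{|\gamma|+|\gamma'|}$. Hence $M$, $Z$ and

$$\mathsf T=W^{1/2}MW^{1/2},\qquad \mathsf Z=W^{1/2}ZW^{1/2}$$

are Hilbert–Schmidt operators on $L^2(\Gamma)$. They are analytic in $T$.

Rotations act unitarily on the labels. Those about the $z$ axis commute with $\mathsf T$ and $\mathsf Z$, and from now on we work on their invariant subspace $\mathcal F$. The rotation by $\pi$ about the $x$ axis splits $\mathcal F$ into $\mathcal F^+\oplus\mathcal F^-$. These parts are preserved by $\mathsf T$ and exchanged by $\mathsf Z$.

The time translations $U_t$ commute with $\mathsf T$. They give sectors $\mathcal F^\pm_k$ of momentum $k\in\mathbb Z$, which is the quantum number $k$ of [1]. We write $\Pi_k$ for the projection on momentum $k$.

Two further symmetries will be used.

* The spectrum in each sector is invariant under complex conjugation. Indeed, reversing time conjugates $M$, so time reversal combined with conjugation commutes with $\mathsf T$ and preserves every sector.
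* The sectors $k$ and $-k$ have the same spectrum, because the kernel is symmetric.

Now expand $e^X=\sum_m\int_{0<t_1<\dots<t_m<1}X^m\,dt$ and collect the terms on each bond into a word. The trace factorizes over sites. The twist inserts a rotation of the labels, and its average projects on $\mathcal F$. For $1\le n<L$ this gives

$$[\operatorname{tr}e^X]_\theta=\operatorname{Tr}\mathsf T^L,\qquad [\operatorname{tr}S^z_0e^{tX}S^z_ne^{(1-t)X}]_\theta=\operatorname{Tr}\mathsf Z\mathsf T^{n-1}U_t\mathsf ZU_{-t}\mathsf T^{L-n-1}. \tag{4}$$

**Lemma 1.** Suppose that $\mathsf T$ has an algebraically simple eigenvalue $\lambda_0$, with spectral projection $P$, whose modulus exceeds that of all others. Then

$$C(n)=\sum_kC_k(n),\qquad C_k(n)=\lambda_0^{-n-1}\operatorname{Tr}P\,\mathsf Z\,\mathsf T^{n-1}\Pi_k\mathsf Z. \tag{5}$$

*Proof.* A finite range chain has a unique KMS state at each positive temperature [12]. Every weak limit of Gibbs states on growing rings, with any twists, is a KMS state [13]. The ring expectations therefore converge to $C(n)$ uniformly in $\theta$. Take the ratio of the two expressions (4) at $t=0$ and let $L\to\infty$. ∎

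We have $\lambda_0>0$ because $\operatorname{Tr}\mathsf T^L>0$. Its eigenvector has momentum zero and a definite parity. So $\lambda_0$ itself does not contribute to (5), and $C_k(n)$ is a Fourier coefficient in $t$ of the imaginary time correlation.

Since $\mathsf T$ is compact, $C(n)$ equals the contribution of the finitely many eigenvalues outside any given circle, plus a remainder of correspondingly smaller exponential order. It remains to find the leading eigenvalues and their amplitudes.

## III. The eigenvalue equations for weak anisotropy

Put

$$p=\frac1{\pi dT},\qquad \eta=\frac dJ=\frac1{2\pi p},\qquad \varepsilon=J^2=4\pi^2p^2d^2 .$$

We keep $p$ in a compact subset of $(0,\infty)$ and let $d\to0$. For $k\in\mathbb Z$ define

$$f_k(\zeta)=\frac2\pi\sum_{l\in\mathbb Z,\ k+l\text{ odd}}\frac{\zeta}{\zeta-a_l},\qquad a_l=k^2-l^2 . \tag{6}$$

With $y^2=\zeta-k^2$, this equals $(\zeta/y)\tanh(\pi y/2)$ for even $k$ and $(\zeta/y)\coth(\pi y/2)$ for odd $k$. Expanding these closed forms at $\zeta=0$ gives

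$$\sum_la_l^{-1}=-\frac{\pi^2}4\delta_{k0},\qquad \sum_la_l^{-2}=\frac{\pi^2}{8k^2}\quad(k\ne0). \tag{7}$$

**Lemma 2.** For small $d$ the hypothesis of Lemma 1 holds, and the eigenvector of $\lambda_0$ lies in $\mathcal F^+$. On $\mathcal F^-$, the nonzero spectrum of $\mathsf T/(\varepsilon\lambda_0)$ is that of a compact operator which is analytic in $(d^2,p)$, including at $d=0$. At $d=0$ its nonzero eigenvalues in the sector $k$, with multiplicity, are $\kappa/(\pi^2\zeta)$, where

$$f_k(\zeta)=p. \tag{8}$$

A simple root $\zeta$ continues to a term $\mathcal A\,(\lambda/\lambda_0)^n$ of $C_k(n)$. The amplitude $\mathcal A$ is analytic in $(d^2,p)$, and

$$\frac\lambda{\lambda_0}=\frac{\varepsilon\kappa}{\pi^2\zeta}\left(1+O(d^2)\right),\qquad \mathcal A=\frac{2\kappa p^2}{\pi\zeta^2f_k'(\zeta)}+O(d^2). \tag{9}$$

*Proof.* We may replace $\mathsf T,\mathsf Z$ by $MW,ZW$, since this changes neither the nonzero spectra nor the traces. On $\mathcal F$ the number $n_x+n_y$ is even. Thus

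$$W=\varepsilon^N\eta^{n_z},\qquad N=n_z+\tfrac12(n_x+n_y),$$

is a bounded analytic function of $(\varepsilon,\eta)$ for small $\varepsilon$.

At $\varepsilon=0$ the operator $MW$ is $M|\Omega\rangle\langle\Omega|$, which has rank one and eigenvalue $1$. Analytic perturbation theory [14] gives $\lambda_0=1+O(\varepsilon)$ and an analytic projection $P$.

On $\mathcal F^-$ we have $N\ge1$. So $W/\varepsilon$ is analytic there, with value $W_1=\eta^{n_z}\mathbf 1_{N=1}$ at $\varepsilon=0$. By (5), $\varepsilon^{-n}C(n)$ is a matrix element of $(MW/\varepsilon\lambda_0)^{n-1}$ between two analytic vectors. We now compute at $\varepsilon=0$.

The subspace $N=1$ of $\mathcal F^-$ has two components. One is a function of the time $v$ of a single mark $z$. The other is a function $\phi(s,t)$ on the words $\{(s,x),(t,y)\}$, and rotation invariance means $\phi(s,t)=-\phi(t,s)$. Write $\phi=\operatorname{sgn}(t-s)\psi$, with $\psi$ symmetric on $[0,1]^2$.

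For every spin, the commutation relations give

$$\operatorname{tr}S^zS^z=\kappa,\qquad \operatorname{tr}S^xS^yS^z=-\operatorname{tr}S^yS^xS^z=\tfrac{i\kappa}2,\qquad \operatorname{tr}S^xS^xS^yS^y-\operatorname{tr}S^xS^yS^xS^y=\tfrac\kappa2 .$$

So the kernel $M$ between two $xy$ words is a constant plus

$$\tfrac\kappa4\operatorname{sgn}(t-s)\operatorname{sgn}(t'-s)\operatorname{sgn}(t-s')\operatorname{sgn}(t'-s').$$

The constant annihilates antisymmetric functions. This is why the result is independent of the spin. In terms of $\psi$, the three blocks of $M$ have the kernels

$$\kappa,\qquad \tfrac{i\kappa}2\operatorname{sgn}(v-s)\operatorname{sgn}(v-t),\qquad \tfrac\kappa4\operatorname{sgn}(t'-s)\operatorname{sgn}(t-s').$$

For $|t|<1$ we have $\frac12\operatorname{sgn}t=\sum_\omega e^{i\omega t}/(i\omega)$, where $\omega$ runs over the odd multiples of $\pi$. In the sector $k$ the first component is a multiple of $e_k=e^{2\pi ikv}$, and the blocks become

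$$M=\kappa\begin{pmatrix}\delta_{k0}&-2i\chi_k^*\\-2i\chi_k&G\end{pmatrix},\qquad W_1=\begin{pmatrix}\eta&0\\0&1\end{pmatrix},\qquad \chi_k=\sum_{\omega+\omega'=2\pi k}\frac{e^{i\omega s+i\omega't}}{\omega\omega'} . \tag{10}$$

Here $G$ multiplies $e^{i\omega s+i\omega't}$ by $1/(\omega\omega')$. Setting $\omega,\omega'=\pi(k\pm l)$ gives $\omega\omega'=\pi^2a_l$.

Let $B=\pi^2MW_1/\kappa$. The Schur complement of the lower block of $1-\zeta B$ is $1-f_k(\zeta)/p$, because (7) gives

$$f_k(\zeta)=\frac\pi2\zeta\,\delta_{k0}-\frac2\pi\sum_l\frac{(\zeta/a_l)^2}{1-\zeta/a_l}. \tag{11}$$

On symmetric functions $G$ has one simple eigenvalue for each $l\ge0$ with $k+l$ odd. Therefore

$$\det(1-\zeta B)=\Big(1-\frac{f_k(\zeta)}p\Big)\prod_{l\ge0}\Big(1-\frac\zeta{a_l}\Big),\qquad \langle e_k,(1-\zeta B)^{-1}e_k\rangle=\frac1{1-f_k(\zeta)/p}.$$

Each zero of the product cancels a pole of $f_k$. This proves (8).

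Finally $\Pi_kZ\Omega=Me_k$, and there is a corresponding identity on the left. At $\varepsilon=0$ we obtain

$$\varepsilon^{-n}C_k(n)=\langle e_k,(MW_1)^nMe_k\rangle=\eta^{-1}\langle e_k,(MW_1)^{n+1}e_k\rangle .$$

Taking the residue of $1/(1-f_k/p)$ at a simple root gives (9). ∎

The asymptotics of $C(n)$ is thus decided by the root of (8) of smallest modulus. Note that increasing $T$ means decreasing $p$.

## IV. Complex eigenvalues

Consider $k=1$. Put $\mu=1/\zeta$ and $c_m=1/(4m^2-1)$, so that $\sum_{m\ge1}2c_m=1$. Then

$$\frac\pi2f_1=\frac1{1-\mu}+\sum_{m\ge1}\frac{2c_m}{\mu+c_m}. \tag{12}$$

On $0<\mu<1$ this function has a positive second derivative and diverges at both ends. Let $p_K$ be the minimum of $f_1$ there, attained at $\zeta=r_K$. For $\zeta=1+y^2>1$ we have $f_1=(y+1/y)\coth(\pi y/2)$, so $p_K>2$.

**Lemma 3.** For every $p>0$, the equation $f_1(\zeta)=p$ has exactly two roots outside $(-\infty,-3]$. Let $r_1(p)$ be the smaller of their moduli.

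1. For $p>p_K$ the roots are real. The smaller one lies in $(1,r_K)$ and has $f_1'<0$. Moreover $2<r_K<3$.
2. For $p<p_K$ they are a nonreal pair $r_1e^{\pm iQ}$, with $0<Q<\pi/2$ and $dQ/dp<0$. In this range
$$\frac{d\ln p}{d\ln r_1}>\frac{18}{9+4r_1^2}. \tag{13}$$
3. We have $r_1(3/2)<9/4$, and $r_1^2\sim4p/\pi$ as $p\to0$.

*Proof.* Truncate the sum (12) after $m_0$ terms. The equation then has degree $m_0+1$, and it has $m_0-1$ roots between consecutive poles $-c_m$. By Hurwitz's theorem the full equation has at most two roots $\mu$ outside $[-1/3,0]$. For $p\ge p_K$ both lie in $(0,1)$.

Write $x=\operatorname{Re}\mu$, $\varrho=|\mu|^2$, and

$$E=|1-\mu|^2=\varrho-2x+1,\qquad D_m=|\mu+c_m|^2=\varrho+2xc_m+c_m^2 .$$

At a nonreal root, the imaginary and real parts of (12) give

$$\frac1E=\sum_m\frac{2c_m}{D_m},\qquad \frac\pi2p=\frac1E+\sum_m\frac{2c_m^2}{D_m}. \tag{14}$$

The first equation also holds at the real minimum. It forces $E-D_m=(1+c_m)(1-c_m-2x)$ to take both signs, so

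$$1/3<x<1/2. \tag{15}$$

In particular $2<r_K<3$, which completes part 1.

Just below $p_K$ the two roots are nonreal. They obey (15), and they stay bounded while $p$ stays away from zero. They cannot reach the real axis, because $f_1\ge p_K$ on $0<\mu<1$. They therefore persist for all $0<p<p_K$.

The first equation (14) determines $x$ as a function of $\varrho$. Let a prime denote $d/d\varrho$, and put $\Sigma_j=\sum_m2c_m^{j+1}/D_m^2$. Differentiating (14) gives

$$2x'(E^{-2}+\Sigma_1)=E^{-2}-\Sigma_0,\qquad -\frac\pi2p'=E^{-2}+\Sigma_1-2x'(E^{-2}-\Sigma_2).$$

The Cauchy–Schwarz inequality gives $\Sigma_0\ge E^{-2}$, so $x'\le0$. Also $c_m^2E\le D_m$, which gives $\Sigma_2\le E^{-2}$. Hence $-\frac\pi2p'\ge E^{-2}+\Sigma_1$.

By (15), $E$ and all the $D_m$ are at most $D_1$, and $D_1<\varrho+4/9$. So (14) gives $\frac\pi2p\le D_1(E^{-2}+\Sigma_1)$, and

$$-p'/p>1/(\varrho+4/9).$$

Since $\varrho=r_1^{-2}$, this is (13). Since $\cos Q=x/\sqrt\varrho$ has a negative derivative in $\varrho$, part 2 follows.

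Suppose that $r_1\ge9/4$ at some $p<p_K$. Then $\varrho<1/5$, and $D_m<\varrho+c_m(1+c_m)$ by (15). Separating the term $m=1$, we find

$$\frac\pi2p=\sum_m\frac{2c_m(1+c_m)}{D_m}>\frac{2/3}{1/3+3/20}+\frac{1/3}{1/15+1/5}>\frac{3\pi}4 .$$

Thus $p>3/2$, which proves $r_1(3/2)<9/4$. Finally, (14) shows that $\mu\to\infty$ as $p\to0$. By (7) and (11), $f_1\sim-\pi\zeta^2/4$ at small $\zeta$, which gives the last claim. ∎

## V. The staggered regime and the onset of oscillations at $T_L$

By (6), $\operatorname{Im}f_0$ has the sign of $\operatorname{Im}\zeta$, and $f_0'>0$ on the real axis away from the poles. So all roots in the sector $k=0$ are real and simple. Only two of them have $|\zeta|<9$. These are $r_+(p)>0$ and $-r_-(p)\in(-4,-1)$, given by

$$\sqrt{r_+}\,\tanh\frac{\pi\sqrt{r_+}}2=p,\qquad -\sqrt{r_-}\,\tan\frac{\pi\sqrt{r_-}}2=p .$$

We have $dr_+/dp>0$ and $dr_-/dp<0$. Direct substitution gives

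$$r_-(3/2)=9/4<r_+(3/2),\qquad f_0(-2)<\sqrt2\tan(0.3\pi)<2 . \tag{16}$$

For $p\ge3/2$ we therefore have $r_+>r_-$, and we need only compare $r_-$ with $r_1$.

**The first crossing.** Consider

$$g(r)=f_0(-r)-f_1(r)=\frac2\pi\frac r{r-1}-\frac4\pi\sum_{l=3,5,\dots}\frac r{l^2-r}-\frac4\pi\sum_{m\ge1}\frac r{r+4m^2-1}.$$

Every term has a negative derivative on $(1,9)$. Also $g(1^+)=+\infty$, and $g(2)<0$ by (16) and $p_K>2$. So $g$ has exactly one zero $r_A$ in $(1,9)$. It is simple and lies in $(1,2)$.

Put $p_A=f_1(r_A)$. Since $r_A<r_K$, we have $p_A>p_K$. For $p\ge p_K$ the sign of $r_--r_1$ is the sign of $g(r_1)$. Hence $r_1<r_-$ for $p>p_A$, and $r_-<r_1$ for $p_K\le p<p_A$. The crossing is transversal because $g'(r_A)\neq0$.

In particular, the negative root $-r_-$ has smaller modulus than the two roots with $k=1$ at the point where they collide.

**The second crossing.** On $[3/2,p_K)$ we have $dr_1/dp>0$ and $dr_-/dp<0$. Lemma 3 and (16) give $r_1<r_-$ at $p=3/2$, and we have just seen that $r_1>r_-$ at $p_K$. There is therefore exactly one crossing $p_L\in(3/2,p_K)$, and it is transversal. Below $p_L$ the complex pair has the smaller modulus.

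## VI. The end of the oscillations at $T_U$

For $p\le3/2$ we have $r_1<9/4\le r_-$, so the competition is between $r_1$ and $r_+$. Differentiation gives

$$\frac{d\ln p}{d\ln r_+}=\frac12+\frac{\pi\sqrt{r_+}}{2\sinh\pi\sqrt{r_+}} .$$

For $r_+\le3/2$ this is less than $1$, which is at most $18/(9+4r_+^2)$. For $3/2\le r_+\le9/4$ it is less than $0.6$, while $18/(9+4r_+^2)\ge8/13$. By (13), the ratio $r_1/r_+$ has a strictly negative derivative in $p$ wherever it equals one.

This ratio is less than one at $p=3/2$. It diverges as $p\to0$, since $r_+\sim2p/\pi$. So there is exactly one crossing $p_U\in(0,3/2)$, and it is transversal.

**The sectors $|k|\ge2$ never lead.** For every $p$, one of $r_1$ and $r_-$ is less than $9/4$. It therefore suffices to consider roots with $r=|\zeta|\le9/4$.

For $|k|\ge2$ we have $|a_l|\ge3$, so $\sigma=\zeta/a_l$ satisfies $|\sigma|\le3/4$. With $D=|1-\sigma|^2$,

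$$\operatorname{Re}\frac{-\sigma^2}{1-\sigma}=1+\frac{|\sigma|^2}2-\frac12\Big(D+\frac{1-|\sigma|^2}D\Big)\le1+\frac{|\sigma|^2}2-\sqrt{1-|\sigma|^2}\le\frac98|\sigma|^2 .$$

Equations (7) and (11) now give

$$\operatorname{Re}f_k(\zeta)\le\frac{9\pi}{128}r^2<\frac r2 .$$

On the other hand $f_0(r)/r$ is decreasing, so $f_0(r)/r\ge\frac23\tanh(3\pi/4)>\frac12$. At a root we thus have $p<f_0(r)$, which means $r>r_+(p)$.

We have proved that $p_U<p_L<p_K<p_A$. Define $\tau_X=1/(\pi p_X)$.

| Constant | Defining condition | Value | Event |
|---|---|---|---|
| $\tau_A$ | $r_1=r_-$ with $p>p_K$ | 0.140 | negative → staggered |
| $\tau_K$ | minimum of $f_1$ on $\zeta>1$ | 0.149 | subleading collision |
| $\tau_L$ | $r_1=r_-$ with $p<p_K$ | 0.181 | staggered → oscillatory |
| $\tau_U$ | $r_1=r_+$ | 0.268 | oscillatory → positive |

*Table I. The limits of $|\Delta|T_X$ as $\Delta\to0$. The decimals are hand evaluations of the defining equations and are not used in the proofs.*

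**Proof of Theorem 3.** Put $J_z=Jd$. On $\mathcal F$ we can write $W=J_z^N\eta^{-(n_x+n_y)/2}$, which is analytic in $(J_z,1/\eta)$ near $(0,0)$. Repeat the first part of the proof of Lemma 2 with $J_z$ in place of $\varepsilon$.

At $(0,0)$, the operator $W/J_z$ on $\mathcal F^-$ projects on the words with a single mark $z$. Then $MW/J_z$ has the single nonzero eigenvalue $\kappa$, which is simple, and $J_z^{-n}C(n)=\kappa^{n+1}$. By perturbation theory there is $\epsilon_S>0$ such that

$$\text{the correlation is positive if }\ d/T<\epsilon_S\ \text{ and }\ 1/(dT)<\epsilon_S. \tag{17}$$

Now fix $d$ and $k\ne0$, and let $J\to0$. On $\mathcal F_k^-$, the operator $W^{1/2}$ equals $(Jd)^{1/2}$ on words with one mark and is $O(J)$ on the rest. The upper left entry of $M$ in (10) vanishes. Hence $J^{-3/2}\mathsf T$ converges in norm to $\sqrt d$ times the off-diagonal part of that matrix.

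The nonzero eigenvalues of the limit are $\pm2i\kappa\sqrt d\,\|\chi_k\|$. By (7), $\|\chi_k\|^2=1/(8\pi^2k^2)$. Together with $\lambda_0\to1$, this gives the stated formula. ∎

**Proof of Theorem 1.** Choose $\tau_1>\max(\tau_U,1/\epsilon_S)$. For small $d$, the range $dT\ge\tau_1$ is covered by (17).

On $\tau_0\le dT\le\tau_1$ we use Lemma 2. For $p$ in this compact range, the smallest root of (8) is always among those with moduli $r_1$, $r_-$ and $r_+$. It is simple in its sector. The rest of the spectrum of the compact operator in Lemma 2 remains subleading for small $d$.

By the symmetries of Sec. II, simple real eigenvalues stay real, conjugate pairs stay conjugate, and the sectors $k=\pm1$ stay exactly degenerate. The three crossings are transversal. By the implicit function theorem each persists, remains unique, and moves by $O(d^2)$ in $p$.

The two eigenvalues that collide at $p_K$ are the roots of a real quadratic with analytic coefficients. Its discriminant has a simple zero because $f_1''(r_K)\neq0$, so the collision persists in the same way. Since $T=1/(\pi pd)$, we get $T_X=\tau_X/d+O(d)$.

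It remains to read off the amplitudes from (9). They are equal at $d=0$ for $k=\pm1$, so these two sectors do not cancel.

* For $p>p_A$ the leading root is positive and $f_1'<0$. The correlation is negative.
* For $p_L<p<p_A$ the leading root is negative and $f_0'>0$. The correlation is staggered.
* For $p_U<p<p_L$ the leading roots are nonreal with nonzero amplitudes. The correlation is oscillatory.
* For $p<p_U$ the leading root is positive and $f_0'>0$. The correlation is positive.

The statements about $Q$ follow from Lemma 3 and analytic perturbation on the compact interval $[p_U,p_L]\subset(0,p_K)$. ∎

## VII. The crossover for large spin

Now fix $d\in(0,1)$ and let $S\to\infty$, with $b=2S/T$ tending to a limit in $(0,\infty)$. Arguing along arbitrary such sequences gives the uniformity claimed in Theorem 2. We will deduce the convergence of the spectrum from the convergence of traces on rings of fixed length, together with a uniform Hilbert–Schmidt bound.

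Put

$$K=\frac1S\sum_j(R-Y_j),\qquad x_j=\frac{S^z_j}{\sqrt S},\qquad \hat{\mathsf T}=(2S+1)e^{-JR}\,\mathsf T,\qquad \hat{\mathsf Z}=\frac{(2S+1)e^{-JR}}{\sqrt S}\,\mathsf Z .$$

Then (4) holds for $\hat{\mathsf T},\hat{\mathsf Z}$, with the ordinary trace, with $-bK$ in place of $X$, and with $x_j$ in place of $S_j^z$.

### A. Uniform bounds

**Lemma 4.** For fixed $L$ there are constants $c,c'>0$, independent of $S$ and locally uniform in $b$, such that

$$K\ge c\Big(\sum_jx_j^2+S\theta^2\Big)-c',\qquad [\operatorname{Tr}e^{-bK}]_\theta\le c'. \tag{18}$$

The Hilbert–Schmidt norms of $\hat{\mathsf T}$ and $\hat{\mathsf Z}$ on $\mathcal F$ are bounded uniformly in $S$.

*Proof.* Spin coherent states give a resolution of the identity $d\mathsf P(\mathbf n)=(2S+1)|\mathbf n\rangle\langle\mathbf n|\,d\mathbf n/4\pi$, with $S^a=(S+1)\int n^a\,d\mathsf P$. If $K=\int\mathcal K\prod_jd\mathsf P(\mathbf n_j)$, the Berezin–Lieb inequality [15] states that

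$$\operatorname{Tr}e^{-bK}\le(2S+1)^L\int e^{-b\mathcal K}\prod_j\frac{d\mathbf n_j}{4\pi}.$$

Let $z_j=n_j^z$ and $s_j=(1-z_j^2)^{1/2}$. Let $\phi_j\in[-\pi,\pi]$ be the azimuthal angle across bond $j$, including the twist. Then

$$\mathcal K=\frac{(S+1)^2}S\sum_j\left(1-s_js_{j+1}\cos\phi_j-d\,z_jz_{j+1}\right)-L\,\frac{S+1}S .$$

We have $1-z_j^2-z_{j+1}^2\le s_js_{j+1}\le1-\frac12(z_j^2+z_{j+1}^2)$. So each bracket is at least

$$\tfrac{1-d}4(z_j^2+z_{j+1}^2)+\tfrac{1-d}8(1-\cos\phi_j).$$

Hence $\mathcal K\ge cS\sum_j(z_j^2+\phi_j^2)-3L$.

After averaging over $\theta$, the $2L$ variables $z_j,\phi_j$ are independent and uniform. The integral is therefore $O(S^{-L})$, which proves the trace bound. The operator bound follows from $\sum_j\phi_j^2\ge\theta^2/L$ and $\int z^2d\mathsf P\ge(\int z\,d\mathsf P)^2$.

The adjoint of $\mathsf T$ is built in the same way as $\mathsf T$ from the complex conjugate spin matrices. Let $K'$ be $K$ for $L=2$, with the matrices on one site conjugated. Then

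$$\|\hat{\mathsf T}\|_2^2=[\operatorname{Tr}e^{-bK'}]_\theta,\qquad \|\hat{\mathsf Z}\|_2^2=[\operatorname{Tr}x_1x_2e^{-bK'}]_\theta .$$

With conjugated coherent states on that site, $K'$ has the same symbol $\mathcal K$. So (18) holds for $K'$, and the first norm is bounded. For the second, bound $\pm x_1x_2$ by a constant times $K'+c'$, and use the trace bound at $b/2$. ∎

### B. Rings of fixed length

Let $q$ run over $2\pi\mathbb Z/L$ modulo $2\pi$, and put

$$\omega_q=2\sqrt{(1-\cos q)(1-d\cos q)},\qquad \nu_k=2\pi|k|/b .$$

**Lemma 5.** For each $L\ge2$,

$$\operatorname{Tr}\hat{\mathsf T}^L\longrightarrow\frac L{b\sqrt{2(1-d)}}\prod_{q\ne0}\frac1{2\sinh(b\omega_q/2)} . \tag{19}$$

The $k$-th Fourier coefficient of the normalized imaginary time correlation of $x_0$ and $x_n$ tends to

$$\frac1{bL}\sum_q\frac{2(1-\cos q)\,e^{iqn}}{\nu_k^2+\omega_q^2}. \tag{20}$$

For $k=0$ the common factor $1-\cos q$ is to be cancelled, also at $q=0$.

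*Proof.* Spread the twist equally over the bonds, by a unitary transformation that commutes with all $S^z_j$. Use the basis $S^z_j=m_j$, and let $\delta_j$ raise $m_j$ and lower $m_{j+1}$ by one. Then

$$\langle\psi,K\psi\rangle=\frac1S\sum_{j,m}h_j(m)\,\big|\psi(m+\delta_j)-e^{i\theta/L}\psi(m)\big|^2+\frac1S\sum_mV(m)|\psi(m)|^2,$$

where

$$h_j(m)=\tfrac12\sqrt{[R-m_j(m_j+1)][R-m_{j+1}(m_{j+1}-1)]},$$

$$V(m)=\sum_j\big[R-h_j(m)-h_j(m-\delta_j)-d\,m_jm_{j+1}\big].$$

The arithmetic–geometric mean inequality gives $V\ge(1-d)\sum_jm_j^2$. For bounded $x=m/\sqrt S$ we have, uniformly,

$$h_j/S^2\to\tfrac12,\qquad V/S\to\sum_j(x_j^2-d\,x_jx_{j+1}).$$

Restrict to $\sum_jm_j=\sqrt S\,\mathfrak m$, put $\theta=\vartheta/\sqrt S$, and let $\mathfrak m$ and $\vartheta$ converge. Regard $\psi$ as a step function of $x$ on the hyperplane $\sum_jx_j=\mathfrak m$. On smooth functions of compact support the quadratic form tends to

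$$\int\Big\{\frac12\sum_j|(\partial_j-\partial_{j+1})\psi|^2+\Big[\frac{\vartheta^2}{2L}+\sum_j(x_j^2-d\,x_jx_{j+1})\Big]|\psi|^2\Big\}. \tag{21}$$

The terms linear in $\vartheta$ cancel in the sum over $j$.

Conversely, take a normalized sequence of bounded energy. The bound on $V$ controls $\int|x|^2|\psi|^2$. On bounded sets, its difference quotients along the $\delta_j$ are bounded in $L^2$, and these directions span the hyperplane. By the Kolmogorov–Riesz criterion the sequence is precompact in $L^2$. The difference quotients converge weakly along a subsequence, so the limit has energy (21) at most the lower limit of the energies.

The min–max principle now shows that each eigenvalue $E_i$ converges to the corresponding eigenvalue of (21), locally uniformly in $(\vartheta,\mathfrak m)$. The eigenvectors converge along subsequences. Their matrix elements of $x_j$ also converge, since $\|x_j\psi\|$ is bounded.

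The operator of (21) is $\vartheta^2/2L+(1-d)\mathfrak m^2/L$ plus $L-1$ oscillators. These have frequencies $\omega_q$ and inverse masses $2(1-\cos q)$, with $q\ne0$.

Next we control the tails. By (18) at $b/2$, the levels above an energy $E_*$ contribute $O(e^{-bE_*/2})$ to $[\operatorname{Tr}e^{-bK}]_\theta$. The levels below $E_*$ have bounded $(\vartheta,\mathfrak m)$, again by (18), and their number in each sector is bounded.

For the correlation at time $0<t<1$, if $E_i$ or $E_{i'}$ exceeds $E_*$, then

$$e^{-b[tE_{i'}+(1-t)E_i]}\le e^{-bt(1-t)E_*/2}\big(e^{-bE_i/2}+e^{-bE_{i'}/2}\big).$$

By Cauchy–Schwarz, such terms contribute at most $e^{-bt(1-t)E_*/2}$ times $[\operatorname{Tr}(x_0^2+x_n^2)e^{-bK/2}]_\theta$, which is bounded by (18). Taking $E_*=0$ gives a bound uniform in $t$, so we may also pass to the limit in the Fourier coefficients.

The average over $\theta$ and the sum over magnetizations therefore tend to $\int d\vartheta\,d\mathfrak m/2\pi$. The two Gaussian integrals give the prefactor in (19). The oscillator partition functions and propagators give the product in (19) and the terms $q\ne0$ of (20). The variance of $\mathfrak m$ gives the term $q=0$. ∎

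### C. The spectrum and the amplitudes

Factorize $\nu^2+\omega_q^2=4d(X_+-\cos q)(X_--\cos q)$, with

$$X_\pm(\nu)=\frac{1+d\pm\sqrt{(1-d)^2-d\nu^2}}{2d}.$$

For $X\notin[-1,1]$, let $u(X)$ be the solution of $u+1/u=2X$ in the unit disc. Put $u_0=u(1/d)$, and $u_{k\pm}=u(X_\pm(\nu_k))$ for $k\ne0$. Then $u_{k\pm}=O(1/|k|)$.

We use the identities

$$2\sinh\frac{b\omega}2=b\omega\prod_{k\ge1}\Big(1+\frac{\omega^2}{\nu_k^2}\Big),\qquad \prod_{q\ne0}2(1-\cos q)=L^2,\qquad \prod_q(X-\cos q)=\frac{(1-u^L)^2}{(2u)^L}.$$

They turn the right side of (19) into

$$\frac{\Lambda^L}{1-u_0^L}\prod_{k\ne0}\frac1{(1-u_{k+}^L)(1-u_{k-}^L)},\qquad \Lambda=\frac1b\sqrt{\frac{u_0}d}\,\prod_{k\ge1}\frac{\nu_k^2u_{k+}u_{k-}}d>0 .$$

The product defining $\Lambda$ converges, since the logarithm of its $k$-th factor is $-\int\ln(1+\omega_q^2/\nu_k^2)\,dq/2\pi=O(k^{-2})$. So the limit of $\operatorname{Tr}\hat{\mathsf T}^L$ is $\sum_\alpha\Lambda_\alpha^L$. Here the $\Lambda_\alpha/\Lambda$ are all the monomials in $u_0$ and the $u_{k\pm}$, and they form a square summable list.

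For a Hilbert–Schmidt operator $B$, the regularized determinant $\det_2(1-zB)$ is entire. Its zeros are the inverse eigenvalues, with algebraic multiplicity. Near $z=0$ it equals $\exp(-\sum_{L\ge2}z^L\operatorname{Tr}B^L/L)$. It satisfies [16]

$$|{\det}_2(1-B)|\le e^{\|B\|_2^2/2},\qquad \|{\det}_2(1-B)\,(1-B)^{-1}\|\le e^{(1+\|B\|_2^2)/2}. \tag{22}$$

By Lemma 4 the functions $\det_2(1-z\hat{\mathsf T})$ form a normal family, and by Lemma 5 their Taylor coefficients converge. Hurwitz's theorem shows that **the nonzero eigenvalues of $\hat{\mathsf T}$ converge, with multiplicity, to the $\Lambda_\alpha$.** In particular, Lemma 1 applies for large $S$.

By (22), the resolvent is uniformly bounded on compact sets that avoid the limiting spectrum. The limit $L\to\infty$ of the normalized ring correlation is therefore uniform in $S$, and we may exchange it with $S\to\infty$. Evaluating the resulting integral (20) by residues gives

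$$\frac{C_0(n)}S\to\frac{u_0^{n+1}}{bd\,(1-u_0^2)},\qquad \frac{C_k(n)}S\to\frac{F_n(X_-)-F_n(X_+)}{bd\,(X_+-X_-)}\quad(k\ne0), \tag{23}$$

where $X_\pm=X_\pm(\nu_k)$ and

$$F_n(X)=\frac{(1-X)\,u(X)^{n+1}}{1-u(X)^2}.$$

By (5) and the resolvent bound, the generating functions $\sum_nC_k(n)z^{n-1}/S$ are also uniformly bounded on compact sets away from the points $\Lambda/\Lambda_\alpha$. By Vitali's theorem they converge there, and so do their contour integrals around each such point.

### D. Proof of Theorem 2

Put $\nu_L=(1-d)/\sqrt d$. For $0<\nu\le\nu_L$ we have $1<X_-\le X_+<1/d$, and $X_-$ increases with $\nu$. For $\nu>\nu_L$ the $X_\pm$ are complex conjugate. Writing $u(X_\pm)=|u|e^{\mp iQ}$, we then have

$$|u|+|u|^{-1}=|X+1|+|X-1|=\frac{\sqrt{\nu^2+8(1+d)}+\nu}{2\sqrt d}, \tag{24}$$

$$2\cos Q=|X+1|-|X-1|=\frac{\sqrt{\nu^2+8(1+d)}-\nu}{2\sqrt d}. \tag{25}$$

So $\max_\pm|u(X_\pm(\nu))|$ is strictly decreasing in $\nu$. It equals $u_0$ when (24) equals $2/d$, that is, at $\nu_U=(2+d)\nu_L$. Since $\nu_1=\pi t$, the values $\nu_L,\nu_U$ correspond to $t_L,t_U$.

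Products of two or more factors $u$ are smaller in modulus than the largest single factor. The leading values of $\Lambda_\alpha/\Lambda$ other than $1$ are therefore:

* $u_{1-}$, with multiplicity two, for $t<t_L$;
* the nonreal pair $u_{1\pm}$, each with multiplicity two, for $t_L<t<t_U$;
* $u_0$, with multiplicity one, for $t>t_U$.

In the first two cases, (23) shows that the limiting generating functions for both $k=1$ and $k=-1$ have a pole at each leading value. So each of these sectors contains a nearby eigenvalue, and this exhausts the multiplicity. These eigenvalues are thus simple in their sectors. By Sec. II they agree for $k=\pm1$, and they are real in the first case and conjugate in the second. In the third case the leading eigenvalue is simple and real.

The amplitudes, divided by $S$, converge to those in (23). They are negative in the first case because $X_->1$, nonzero in the second, and positive in the third. This proves the three regimes. Equation (3) is (25), and $Q$ is analytic because the eigenvalue is simple in its sector.

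Near $t_L$ the same counting places exactly two leading eigenvalues in each of the sectors $k=\pm1$. They are the roots of a real quadratic that depends continuously on $T$. Its discriminant has opposite signs at $T/S=t_L\pm\epsilon$, for any small $\epsilon>0$ and large $S$. So it vanishes at some $T_L=(t_L+o(1))S$.

At $T_L$, the coefficient of the double pole of the generating function converges to its limiting value. There (23) becomes $-F_n'(X)/(bd)$. Since $X>1$ and $du/dX<0$, its leading term is a negative multiple of $nu^n$. Hence $C(n)\sim-An\,e^{-n/\xi}$. ∎

## VIII. Conclusions

The oscillatory window found in [1] exists in the infinite chain for every spin at weak anisotropy, and for every attractive anisotropy at large spin. It does not depend on integrability.

The oscillations begin differently in the two cases. At large spin they start at a collision of eigenvalues, as described in [1]. At weak anisotropy, including for spin 1/2, a negative eigenvalue with $k=0$ leads when the collision occurs. The oscillations then start later, at a level crossing and with a finite wavelength.

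This negative eigenvalue is visible in the tables of [1], where it is subleading at $\Delta=-1/2$. Our result is consistent with those data, but it disproves the assertion that the same sequence of events occurs throughout $-1<\Delta<0$.

We have not obtained explicit thresholds on $|\Delta|$ or $S$. In particular, we have not proved the existence of the window for spin 1/2 at $\Delta=-1/2$. If the numerical picture there is correct, the staggered regime must disappear somewhere between $\Delta=0$ and $\Delta=-1/2$. Locating that point remains open.
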